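# Idempotent ultrafilters without minimal idempotents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show, relative to an inaccessible cardinal, that in ZF+DC the existence of an idempotent ultrafilter on $\mathbb N$, or even of a strongly summable one, does not imply the existence of a minimal idempotent. For this we determine all ultrafilters on $\mathbb N$ in the extension of Solovay's model by a generic stable ordered-union ultrafilter $\mathcal U$. Up to isomorphism they are the countable iterated sums of $\mathcal U$, $\min(\mathcal U)$ and $\max(\mathcal U)$. In this model every idempotent is strongly summable and every ultrafilter contains a set of Banach density zero.

---

Ultrafilter proofs in Ramsey theory rest on several different existence principles. They concern the addition
$$p+q=\{A\subseteq\mathbb N\mid \{n\mid A-n\in q\}\in p\}.$$
Let $(\mathcal U_{\rm idem})$ say that there is an *idempotent*, that is, a non-principal ultrafilter $p$ with $p=p+p$. This suffices for the Galvin–Glazer proof of Hindman's theorem. Let $(\mathcal U_{\rm ss})$ say that there is a *strongly summable* ultrafilter, that is, one with a base of sets $\mathrm{FS}(X)$, $X$ infinite. Such an ultrafilter is idempotent. Let $(\mathcal U_{\rm min})$ say that there is a *minimal* idempotent, that is, an idempotent $p$ such that $\{n\mid A-n\in p\}$ has bounded gaps for every $A\in p$. The theory of central sets is built on these, see [HS].

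The strength of these principles has been studied from two sides.

- Kreuzer [K1] proved that $(\mathcal U_{\rm idem})$ and $(\mathcal U_{\rm ss})$ are $\Pi^1_2$-conservative over $\mathsf{ACA}_0^\omega$ plus the iterated Hindman's theorem. In [K2] he proved that $(\mathcal U_{\rm min})$ is $\Pi^1_2$-conservative over a refinement of the Auslander–Ellis theorem. See also [MS].
- Di Nasso and Tachtsis [DT] derived $(\mathcal U_{\rm idem})$ in ZF from the ultrafilter theorem for $\mathbb R$, and asked whether one non-principal ultrafilter suffices. Fernández-Bretón, Navarro-Castillo and Soria-Rojas [FNS] deduced a negative answer from a conjecture of Blass [B2]. The conjecture says that adding a generic selective ultrafilter to Solovay's model adds only iterated sums of it.

Conservation results compare only second-order consequences. They do not tell us whether a minimal idempotent can be built from an arbitrary one. We show that it cannot. We obtain

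- a description of all ultrafilters on $\mathbb N$ in a model of $\mathrm{ZF}+\mathrm{DC}+(\mathcal U_{\rm ss})$, see Theorem 4, and
- the unprovability of $(\mathcal U_{\rm ss})\to(\mathcal U_{\rm min})$ in ZF+DC and in higher-order arithmetic, see Theorem 5 and Corollary 6.

The description is of the kind Blass proposed, but for a model that does contain idempotents. These are the main difficulty. Since $p=p+p$, a sum does not determine its last summand, and removing a summand need not simplify an ultrafilter.

## 1. Logical systems and Solovay's model

For $\mathsf{RCA}_0^\omega$ and the formalization of ultrafilters as objects of type 2 we refer to [K1, K2]. The full type structure of any model of ZF+DC satisfies $\mathsf{RCA}_0^\omega$, together with comprehension and dependent choice in all finite types.

Let $\kappa$ be inaccessible in a model $\mathbf V$ of ZFC and let $G$ be generic for the Lévy collapse $\mathrm{Coll}(\omega,{<}\kappa)$. Let $W$ be the $L(\mathbb R)$ of $\mathbf V[G]$. It satisfies ZF+DC. We work in $\mathbf V[G]$, and *definable* means definable there from reals and elements of $\mathbf V$. A *small model* is an intermediate model $M=\mathbf V[g]$, where $g$ is generic for a forcing of size $<\kappa$. We use the following standard facts.

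**Theorem 1** (Solovay [S]).

1. Every real lies in a small model of CH. If $M$ is small, then $\kappa$ is inaccessible in $M$, and sets of size $<\kappa$ in $M$ are countable in $\mathbf V[G]$.
2. Let $\varphi$ have parameters in a small model $M$ and let $S\in M$ have size $<\kappa$. Suppose $\varphi(z)$ holds for some $z\subseteq S$. Then there are a forcing $P\in M$ of size $<\kappa$ and a name $\dot z\in M$ such that $\varphi(\dot z[g])$ holds in $\mathbf V[G]$ for every $M$-generic $g\subseteq P$.

Let FIN be the set of non-empty finite subsets of $\mathbb N$, and write $a<b$ for $\max a<\min b$. A *block sequence* is an infinite sequence $X=(x_0<x_1<\cdots)$ in FIN. The set of non-empty finite unions of its blocks is $\mathrm{FU}(X)$. We write $Y\le X$ if all blocks of $Y$ lie in $\mathrm{FU}(X)$, and $Y\le^*X$ if all but finitely many do.

A *cut* of $X$ is the maximum of one of its blocks. The sequence of blocks of $X$ above $m$ is $X/m$. The *span* of $x$ is $[\min x,\max x]$, and $m$ *splits* $x$ if $\min x\le m<\max x$.

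Milliken's theorem [Mi] says that for every finite Borel coloring of block sequences and every $Z$ there is $Z'\le Z$ such that all $Y\le Z'$ have the same color. By the next lemma it holds for all definable colorings. The argument is that of Mathias [Ma].

**Lemma 2.** Let $R$ be definable, and suppose that for every $Y\le Z$ there is a real $z$ with $R(Y,z)$. Then there are $Z'\le Z$ and a Borel function $f$ such that $R(Y,f(Y))$ for all $Y\le Z'$.

*Proof.* Let $M$ be a small model containing $Z$ and the parameters. Let $Q\in M$ be Mathias forcing for block sequences, whose conditions consist of a finite stem and a block sequence. It has the Mathias property: if $Z'$ is $Q$-generic over $M$, then so is every $Y\le Z'$, see [DMN]. Fix a generic $Z'\le Z$.

Since $|Q|<\kappa$, there are $\lambda<\kappa$ and a $Q\times\mathrm{Coll}(\omega,\lambda)$-name $\dot z\in M$ such that $R(Y,\dot z[Y,g])$ holds for all generic pairs $(Y,g)$ with $Y\le Z$. There are only countably many nice $Q$-names in $M$ for dense subsets of $\mathrm{Coll}(\omega,\lambda)$. So a filter $g$ generic over $M[Y]$ can be chosen as a Borel function of $Y\le Z'$. ∎

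## 2. Stable ordered-union ultrafilters

An ultrafilter $\mathcal U$ on FIN is *ordered-union* if it has a base of sets $\mathrm{FU}(Y)$. We write $Y\in\mathcal U$ for $\mathrm{FU}(Y)\in\mathcal U$. It is *stable* if any countably many $Y\in\mathcal U$ have a $\le^*$-lower bound in $\mathcal U$. Put
$$\rho_0(x)=x,\qquad \rho_1(x)=\{\min x\},\qquad\rho_2(x)=\{\max x\},\qquad D_i(Y)=\rho_i[\mathrm{FU}(Y)].$$
Limits over elements of FIN, and the phrase "almost all", refer to $\mathcal U$.

**Theorem 3** (Blass [B1], using Taylor [T]). Under CH every block sequence belongs to a stable ordered-union ultrafilter. Every such ultrafilter $\mathcal U$ has the following properties.

1. $A\in\mathcal U$ if and only if for almost all $a$, for almost all $b$, $a\cup b\in A$.
2. (Diagonalization) Given $Y_m\in\mathcal U$ for $m\in\mathbb N$, there is $Y\in\mathcal U$ with $Y/m\le Y_m$ for every cut $m$ of $Y$.
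3. Every function on FIN is, on some set in $\mathcal U$, injective or a function of $(\min x,\max x)$.
4. If $\gamma(\mathcal U)=\rho_i(\mathcal U)$, then $\gamma(x)=\rho_i(x)$ for almost all $x$.

Here (2) is the Ramsey property for pairs. Items (3) and (4) follow from Taylor's canonical partition property and the fact that the images of $\mathcal U$ under $\min$, $\max$, $(\min,\max)$ and the identity are pairwise non-isomorphic.

Let $\mathbb P$ be the set of block sequences ordered by $\le^*$. This forcing is $\sigma$-closed. It adds no reals, preserves DC, and adds a stable ordered-union ultrafilter $\mathcal U$. The symbol $\Vdash$ refers to $\mathbb P$ over $W$.

The *iterated sums* of a family of ultrafilters are obtained from the principal ultrafilters by closing under countable Fubini sums indexed by members of the family. Our main results are the following.

**Theorem 4.** In $W[\mathcal U]$ every ultrafilter on $\mathbb N$ is isomorphic to an iterated sum of $\mathcal U$, $\min(\mathcal U)$ and $\max(\mathcal U)$.

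**Theorem 5.** The following hold in $W[\mathcal U]$.

1. Every ultrafilter on $\mathbb N$ contains a set of upper Banach density zero. In particular there is no minimal idempotent.
2. Idempotents exist, and all of them are strongly summable and isomorphic to $\mathcal U$.
3. If $p$ is an idempotent, $q$ is non-principal and $q+p=p$, then $q=p$.

**Corollary 6.** Assume that ZFC with an inaccessible cardinal is consistent. Then neither $(\mathcal U_{\rm idem})$ nor $(\mathcal U_{\rm ss})$ implies $(\mathcal U_{\rm min})$ over ZF+DC. The same holds over $\mathsf{RCA}_0^\omega$ with comprehension and dependent choice in all finite types.

The proof of Theorem 4 has three parts.

1. We develop a normal form for iterated limits along $\mathcal U$.
2. Given an ultrafilter $\mathcal V$ whose name is definable from a small model $M$, we parse $\mathcal V$-almost every number from the top down, as far as the normal forms in $M$ allow. We show that the point where this stops is essentially independent of all choices.
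3. If this point is bounded, then $\mathcal V$ is an iterated sum. If not, mutual genericity and Bogolyubov's lemma let us parse further, which is a contradiction.

## 3. Iterated sums

In this section we work in ZFC with a stable ordered-union ultrafilter $\mathcal U$. The normal form in Lemma 11 is essentially known from the canonization theorem of Klein and Spinas [KS] and from Özalp's analysis of the ultrafilters Tukey below $\mathcal U$ [O]. We prove the versions we need.

**Definition 7.** *Terms* $E$ and their ultrafilters $u(E)$ on $\mathbb N$ are defined inductively.

- Each $v\in\mathbb N$ is a term, and $u(v)$ is the principal ultrafilter at $v$.
- If $i\in\{0,1,2\}$ and $E_d$ is a term for each $d\in\mathrm{FIN}$, then $E=(i,(E_d)_d)$ is a term of *type* $i$. We write $E/d=E_d$ and put $u(E)=\lim_x u(E/\rho_i(x))$.

For $E$ of type 0 let $E/[a]=(0,(E_{a\cup d})_d)$. By Theorem 3(1), $u(E)=\lim_a u(E/[a])$.

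A *partial run* of $E$ is a sequence $t=(d_1<\dots<d_k)$ such that $E/t=E/d_1/\cdots/d_k$ is defined. Its last entry may be *open*, that is, of the form $[a]$. Each entry has the type of the term to which it is applied. We say that $t$ is *in* $Y$ if its entries of type $i$ belong to $D_i(Y)$.

If $E/t$ is a number, then $t$ is a *run* and $E/t$ is its *value*. Let $S_Y(E)$ be the set of values of runs in $Y$. Let $S^m_Y(E)$ be the set of values of runs in $Y$ all of whose entries lie above $m$.

Suppose $m$ splits no block of $Y$. Then a run in $Y$ decomposes into its *part $t$ below $m$*, a partial run in $Y$ with entries in $[0,m]$, and a run of $E/t$ in $Y$ above $m$. An entry that is split by $m$ contributes an open entry to $t$. Conversely, two such pieces can be glued together. There are at most $3^{m+1}$ partial runs with entries in $[0,m]$, since each point is unused, closes an entry, or is used without closing one.

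A run in $Y$ is *separated* if no two entries meet the same block of $Y$. Call $Y'\le Y$ *coarse* if each of its blocks is a union of at least two blocks of $Y$. Then all runs in $Y'$ are separated runs in $Y$. Every $Y\in\mathcal U$ has a coarse $Y'\le Y$ in $\mathcal U$. So when we look for $Y\in\mathcal U$ all of whose runs have some property, it suffices to treat separated runs.

**Lemma 8.** The sets $S_Y(E)$ with $Y\in\mathcal U$ form a base of $u(E)$.

*Proof.* We use induction on $E$. The case of a number is trivial, so let $E$ have type $i$. For $x\in\mathrm{FU}(Y)$ we have $S_{Y/\max x}(E/\rho_i(x))\subseteq S_Y(E)$. Hence $S_Y(E)\in u(E)$.

Let $A\in u(E)$. For almost all $x$ there is $Y_x\in\mathcal U$ with $S_{Y_x}(E/\rho_i(x))\subseteq A$. By diagonalization there is $Y\in\mathcal U$ with $Y/\max x\le Y_x$ for all $x\in \mathrm{FU}(Y)$. All separated runs in $Y$ have their value in $A$. ∎

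A term $E$ is *regular on* $Y$ if distinct runs in $Y$ have distinct values. It is *regular* if this holds for some $Y\in\mathcal U$. In that case the value map is an isomorphism between $u(E)$ and the iterated sum on the set of runs.

If $E$ is regular on $Y\in\mathcal U$ and $t$ is a partial run in $Y$, then $E/t$ is regular. Moreover $u(E/t)$ determines $t$. Indeed, for $t\ne t'$ and a large cut $m$, the sets $S^m_Y(E/t)$ and $S^m_Y(E/t')$ are disjoint.

**Lemma 9.** Let $E$ be regular.

1. Let $\mathcal C$ be a countable set of ultrafilters. For all sufficiently small $Y\in\mathcal U$, every $q\in\mathcal C$ containing $S_Y(E)$ equals $u(E/t)$ for a partial run $t$ in $Y$.
2. If $u(E)=\lim_x\phi(x)$ for ultrafilters $\phi(x)$, then for almost all $x$ we have $\phi(x)=u(E/t(x))$, where $t(x)$ is one of
$$(\,),\quad(\rho_1x),\quad(\rho_2x),\quad(\rho_1x,\rho_2x),\quad(x),\quad([x]),$$
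and an entry $\rho_ix$ has type $i$.

*Proof.* (1) Let $\mathcal C=\{q_n\mid n\in\mathbb N\}$. By Lemma 8 and diagonalization, all sufficiently small $Y$ have the following property. If $m$ is a cut of $Y$, $n\le m$, and $t$ is a partial run below $m$ with $u(E/t)\ne q_n$, then $S^m_Y(E/t)\notin q_n$. Now $S_Y(E)$ is the union of the finitely many sets $S_Y^m(E/t)$ with $t$ in $Y$ below $m$. If $q_n$ contains it, then $q_n$ contains one of these sets.

(2) Apply (1) to the range of $\phi$. We get $t(x)$, determined by $\phi(x)$, and for each $Y\in\mathcal U$ it is in $Y$ for almost all $x$. Suppose the $j$-th entry exists and has type $i$ for almost all $x$. As a function of $x$ it maps $\mathcal U$ to $\rho_i(\mathcal U)$, so it equals $\rho_i(x)$ by Theorem 3(4). Since the entries increase, only the listed cases remain. ∎

A run $s'$ is *derived* from a run $s$ if each of its entries, say of type $i$, is an entry of $s$ of type $i$ or is $\rho_i$ of a union of type 0 entries of $s$. Then $s'$ is in $Y$ whenever $s$ is, and it lies above $m$ whenever $s$ does.

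**Lemma 10.** Let $F$ be regular and $u(E)=u(F)$. There is $Z\in\mathcal U$ such that every run $s$ of $E$ in $Z$ has the same value as a run of $F$ derived from $s$.

*Proof.* We use induction on $E$. If $E$ is a number, then $F=E$ by regularity and Lemma 8.

Let $E$ have type $i$. By Lemma 9(2), $u(E/\rho_i(x))=u(F/t(x))$ for almost all $x$. Here $t(x)$ is determined by $\rho_i(x)$. So if $i\neq0$, then $t(x)$ is empty or equals $(\rho_i x)$. Apply the induction hypothesis to $E/\rho_i(x)$ and $F/t(x)$, and diagonalize. Given a separated run beginning with $\rho_i(x)$, glue $t(x)$ to the run derived from its remainder. ∎

**Lemma 11.** For every term $E$ there is a regular term $F$ with $u(F)=u(E)$.

*Proof.* In this proof we call $u(F)$ regular if $F$ is. By induction it suffices to show that $p=\lim_x\phi(x)$ is regular when all $\phi(x)$ are. Suppose it is not.

We use the following consequence of Lemma 8 and diagonalization. For every term $F$ and all sufficiently small $Y\in\mathcal U$:

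(†) If two runs of $F$ in $Y$ have the same value, then their parts $t,t'$ below any cut $m$ of $Y$ satisfy $u(F/t)=u(F/t')$. If $F/t$ is regular, then it is regular on $Y/m$.

*Case 1: $\phi$ is a function of $(\min x,\max x)$ on a set in $\mathcal U$.* Assume first that $\ph i$ is a function of $\rho_i(x)$ with $i\in\{1,2\}$. Take $F$ of type $i$ with $u(F)=p$ and all $F/d$ regular. Consider two separated runs with the same value, and suppose their first entries differ. At the cut following the earlier of these entries, one run gives a regular ultrafilter and the other gives $p$. This contradicts (†). So the first entries agree, and the runs are equal by (†). Hence $F$ is regular, a contradiction.

Thus limits of regular ultrafilters along $\min(\mathcal U)$ or $\max(\mathcal U)$ are regular. In general $p=\lim_a\lim_b\phi(a\cup b)$ is obtained by two such limits.

*Case 2: $\phi$ is injective on a set in $\mathcal U$.* Put $\psi(a)=\lim_b\phi(a\cup b)$.

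Suppose $\psi(a)$ is not regular for almost all $a$. Take $F$ of type 0 with $F/x$ a regular term for $\phi(x)$. Consider runs with first entries $b\ne b'$, where $\max b\le\max b'$. At the cut $\max b$ the first run gives $\phi(b)$. The second gives $\phi(b')$, $p$, or some $\psi(a)$. All of these differ from $\phi(b)$. So $F$ is regular by (†), a contradiction.

Hence for almost all $a$ there is a regular term $e(a)$ for $\psi(a)$. We have $p=\lim_a\psi(a)$ and $\psi(a)=\lim_b\psi(a\cup b)$. By Case 1, $\psi$ is injective on a set in $\mathcal U$. By Lemma 9(2), $e(a)$ then has type 0, and $\psi(a\cup b)$ equals $u(e(a)/b)$ for almost all $b$ or equals $u(e(a)/[b])$ for almost all $b$. The first alternative would give
$$u(e(a)/b)=\lim_c\psi(a\cup b\cup c)=u(e(a)/[b]),$$
contrary to regularity. So there is $Y\in\mathcal U$ such that, for $a<b$ in $\mathrm{FU}(Y)$, the term $e(a)$ is regular on $Y/\max a$ and $\psi(a\cup b)=u(e(a)/[b])$.

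Define $F$ of type 0 as follows. If $x\in\mathrm{FU}(Y)$ has first block $x_0\ne x$, put $F/x=e(x_0)/(x\setminus x_0)$. Otherwise put $F/x=0$. Then $u(F/[x])=\psi(x)$ for almost all $x$, so $u(F)=p$.

Take a coarse $Y'\le Y$ in $\mathcal U$ satisfying (†), and two runs in $Y'$ with the same value. If they begin with the same block of $Y'$, they are equal by the regularity of $e(x_0)$. Suppose they begin with blocks $y<y'$. At the cut $\max y$ the first gives $u(F/y)$ or $\psi(y)$, both regular, and the second gives $p$. This contradicts (†). So $F$ is regular, a contradiction. ∎

## 4. Definable ultrafilters

We need two lemmas on $\mathbb P$.

**Lemma 12.** Let $\mathcal D\in W[\mathcal U]$ be a non-principal ultrafilter on $\mathbb N$. There are $\theta\in\{\min,\max\}$ and a finite-to-one $\pi\colon\mathbb N\to\mathbb N$ with $\pi(\mathcal D)=\theta(\mathcal U)$.

*Proof.* Work below any condition forcing that $\dot{\mathcal D}$ is a non-principal ultrafilter. For $Z=(z_n)_n$ let $X(Z)$ have the blocks $z_{7n+1}\cup z_{7n+3}\cup z_{7n+5}$, and put
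$$J_n^-=[\min z_{7n},\min z_{7n+2}),\qquad J_n^+=[\min z_{7n+4},\min z_{7n+6}).$$
Let $\Gamma(Z)$ be the complement of the union of these intervals. Call $Z$ *bad* if $X(Z)\Vdash\Gamma(Z)\in\dot{\mathcal D}$. Choose $Z_0$ such that all $Z\le Z_0$ are bad or none is.

There are $Z,Z'\le Z_0$ with $X(Z)=X(Z')$ and $\Gamma(Z)\cap\Gamma(Z')$ finite. To see this, let each block of $X(Z)$ be a union of widely spaced blocks $a<b<c<d$ of $Z_0$. Use the three parts $a,b,c\cup d$ in $Z$ and the parts $a\cup b,c,d$ in $Z'$. Place the remaining blocks so that, within this span, $\Gamma(Z)$ is a short interval around $b$ and $\Gamma(Z')$ is a short interval around $c$. Between consecutive spans let them be two disjoint intervals. These $Z,Z'$ are not both bad. Hence no $Z\le Z_0$ is bad.

Now let $J_n^\pm$ refer to $Z_0$, and let $X\le X(Z_0)$. Each block of $X$ is a union of blocks of $X(Z_0)$, with a first index $n$ and a last index $n'$. Let $N(X)$ be the union of all the corresponding sets $J^-_n\cup J^+_{n'}$. There is $Z\le Z_0$ with $X=X(Z)$ and $\Gamma(Z)=\mathbb N\setminus N(X)$. If some $X'\le X$ forced $N(X)\notin\dot{\mathcal D}$, it would force $N(X')\notin\dot{\mathcal D}$ and so give a bad sequence. Thus $X\Vdash N(X)\in\dot{\mathcal D}$.

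By genericity we may assume $X(Z_0)\in\mathcal U$. If $\bigcup_nJ_n^-\in\mathcal D$, let $\pi$ send $J_n^-$ to the minimum of the $n$-th block of $X(Z_0)$. Otherwise let it send $J_n^+$ to the maximum of that block. Elsewhere let $\pi$ be the identity. ∎

**Lemma 13.** Let $R$ be definable, and suppose that for every $Y\le Z$ there is $X\le Y$ with $R(Y,X)$. Then there are $Y',Y''\le Z$ and $X\le Y',Y''$ such that

1. $R(Y',X)$ and $R(Y'',X)$;
2. $D_i(Y')\cap D_i(Y'')=D_i(X)$ for $i=0,1,2$;
3. each block of $Y'$ lies in the span of a block of $X$ or has its span disjoint from all blocks of $Y''$, and likewise with $Y',Y''$ exchanged.

*Proof.* By Lemma 2 we may assume that $X=f(Y)$ is a Borel function of $Y\le Z$. Label each block of $Y$ *unused*, *continuing* or *last*, according to its role in the blocks of $f(Y)$. By Milliken's theorem and fusion we may shrink $Z$ so that the label of a block of $Y\le Z$ depends only on the preceding blocks of $Y$.

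We build $Y'$ and $Y''$ in rounds. A *fresh* block is a block of $Z$ above everything used so far. A round consists of four steps.

- Append fresh blocks to $Y'$ while its next label is *unused*. Then do the same for $Y''$.
- Begin the next block of both sequences with one common fresh block.
- While the current block of $Y'$ has the label *continuing*, do the following. Finish it, and append fresh blocks to $Y'$ while the next label is *unused*. Begin the next block of $Y'$ with a fresh block, and add this fresh block also to the current block of $Y''$.
- Do the previous step with $Y'$ and $Y''$ exchanged. Then finish both current blocks.

Every loop ends, since every $Y\le Z$ has infinitely many labels *last*. The union $x$ of the common fresh blocks of a round is a block of both $f(Y')$ and $f(Y'')$. So $f(Y')=f(Y'')=:X$, and (1) and (3) hold.

Any two consecutive $Z$-blocks of $x$ lie in a single block of $Y'$ or in a single block of $Y''$. Hence a set in $\mathrm{FU}(Y')\cap\mathrm{FU}(Y'')$ that meets $x$ contains it. For the same reason, a common minimum or maximum of blocks of $Y'$ and $Y''$ is one of a block of $X$. This proves (2). ∎

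**Proof of Theorem 4.** Suppose $X_0$ forces that $\dot{\mathcal V}$ is an ultrafilter on $\mathbb N$ different from $u(E)$ for every regular $E$. Below, "a.e." refers to $\mathcal V$.

*Step 1: parsing.* Let $M$ be a small model of CH that contains $X_0$ and the parameters defining $\dot{\mathcal V}$. In $M$ choose a stable ordered-union ultrafilter $\mathcal U_M\ni X_0$. We apply Section 3 to it inside $M$. Let $\mathcal N$ be the set of regular terms of $M$.

Enumerate all terms of $M$ as $T_0,T_1,\dots$. Let $\mathcal N_m$ be the finite set of those $T_j/t\in\mathcal N$ with $j\le m$ and $t$ below $m$. Since $\mathcal U_M$ is countable, we can build $Y_0\le X_0$ such that $Y_0\le^*Z$ for all $Z\in\mathcal U_M$, and such that for each cut $m$ of $Y_0$ and all $E,F\in\mathcal N_m$:

- $E$ is regular on $Y_0/m$;
- if $u(E)\ne u(F)$ in $M$, then $S^m_{Y_0}(E)\cap S^m_{Y_0}(F)=\emptyset$;
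- if $u(E)=u(F)$ in $M$, then Lemma 10 holds for $E,F$ with $Z=Y_0/m$.

For $Y\le Y_0$ and $v\in\mathbb N$ let
$$K_Y(v)=\{m\text{ a cut of }Y_0\mid v\in S^m_Y(E)\text{ for some }E\in\mathcal N_m\},\qquad k_Y(v)=\min K_Y(v).$$
The set is non-empty because $v$ itself is a term. If $X\le Y$, then $k_Y\le k_X$. We note two facts.

(a) If $m\in K_Y(v)$ and $n\ge m$ is a cut of $Y_0$ that splits no block of $Y$, then $n\in K_Y(v)$.

(b) If $m\in K_Y(v)$, $F\in\mathcal N_m$, and $s$ is a run of $F$ in $Y_0$ above $m$ with value $v$, then $s$ is in $Y$.

For (a), decompose the witnessing run at $n$. For (b), take $E\in\mathcal N_m$ and a run witnessing $m\in K_Y(v)$. Then $u(E)=u(F)$ in $M$. So $F$ has a derived run in $Y$ above $m$ with value $v$. By regularity this run is $s$.

*Step 2: the parsing stabilizes.* Put $m^X=\max x$ if $m$ splits the block $x$ of $X$, and $m^X=m$ if it splits none. We claim that there is $Y_1\le Y_0$ such that, with $k=k_{Y_1}$,

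$(*)$ every $X\le Y_1$ has an extension forcing $k_X(v)\le k(v)^X$ a.e.

Otherwise, for each $Y\le Y_0$ some $X\le Y$ forces $k_X(v)>k_Y(v)^X$ a.e. Lemma 13 gives $Y'$ and $Y''$ with the same $X$. Fix any $v$, and suppose by symmetry that $m=k_{Y''}(v)\ge k_{Y'}(v)$. We get a contradiction by showing $k_X(v)\le m^X$.

Suppose that $m$ splits a block of $X$ or splits no block of $Y'$. Then $m^X\in K_{Y'}(v)\cap K_{Y''}(v)$ by (a) and Lemma 13(3). By (b) a witnessing run is in both $Y'$ and $Y''$, and hence in $X$.

In the remaining case $m$ splits a block $y$ of $Y'$ whose span misses $Y''$. The run witnessing $m\in K_{Y''}(v)$ therefore lies above $\max y$. Since $\max y\in K_{Y'}(v)$, this run is in $Y'$ by (b). So it is in $X$, and $m\in K_X(v)$. This proves $(*)$.

Now let $\mathcal U\ni Y_1$ be generic. By $(*)$ and density there are arbitrarily small $X\in\mathcal U$ with $k_X\le k^X$ a.e. For these, (a) gives:

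$(**)$ a.e., the least cut of $X$ that is $\ge k(v)$ belongs to $K_X(v)$.

*Step 3: $k$ is not constant a.e.* Suppose $k(v)=m$ a.e. Then for one $E\in\mathcal N_m$, a.e. $v$ is the value of a run $s(v)$ of $E$ in $Y_0$ above $m$. For each cut $n\ge m$, the part of $s(v)$ below $n$ is a.e. equal to a constant $t_n$. Let $z$ be the union of all entries of all $t_n$.

Let $Y\le Y_0$ be in $\mathcal U$. By $(**)$, $k_Y$ is bounded a.e. By (a) and (b), for every large cut $n$ of $Y$ the part of $s(v)$ above $n$ is a.e. in $Y$. In particular, all but finitely many points of $z$ lie in blocks of $Y$. Since $Y$ was arbitrary, $z$ is finite by genericity.

Hence $t_n$ is eventually a constant $t$, and $S_Y(E/t)\in\mathcal V$ for all $Y\in\mathcal U$. By Lemma 8, $\mathcal V=u(E/t)$. This contradicts our assumption.

*Step 4: markers.* The function $k$ depends on choices made outside $M$. We remove this dependence. Write $c\preceq c'$ if $c\le h\circ c'$ a.e. for some $h$. Call $c\colon\mathbb N\to\mathbb N$ *sufficient* if for all $Y\in\mathcal U$ and $\ell\colon\mathcal N\to\mathbb N$ there are finite sets $\mathcal S_n\subseteq\mathcal N$ such that
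$$\text{a.e. } v\text{ lies in }S^{\ell(E)}_Y(E)\text{ for some }E\in\mathcal S_{c(v)}.$$
Sufficiency is upward closed under $\preceq$.

The function $k$ is sufficient. To see this, use $(**)$ for an $X\le Y$ so sparse that the block after a cut $n$ begins above $\ell(E)$ for all $E\in\mathcal N_n$. Conversely, $k\preceq c$ for every sufficient $c$. For this take $Y=Y_1$, and let $\ell(E)$ be the least cut $m$ of $Y_0$ with $E\in\mathcal N_m$.

Call $\pi$ a *$\theta$-marker* if it is $\preceq$-least among the sufficient functions and $\pi(\mathcal V)=\theta(\mathcal U)$. This notion refers only to $\mathcal U$, $\mathcal V$ and $\mathcal N$. By Step 3 and Lemma 12, applied to $k(\mathcal V)$, there is a $\theta$-marker for some $\theta$.

Any two $\theta$-markers agree a.e. Indeed, each is bounded a.e. by some increasing $h$ of the other. Both take their values a.e. in $\theta[\mathrm{FU}(Y)]$ for any $Y\in\mathcal U$, and we can choose $Y$ so that $h(n)<n'$ for all $n<n'$ in this set.

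Fix $\theta$, $\pi$, an increasing $h$ with $h(n)\ge n$, and a condition $X_2\le Y_1$ forcing that $\pi$ is a $\theta$-marker and that
$$k\le h\circ\pi\quad\text{and}\quad\pi\le h\circ k\qquad\text{a.e.}\tag{1}$$
We may assume $h(\max x)<\min x'$ for blocks $x<x'$ of $X_2$. Put $I(x)=\mathcal N_{h(\max x)}$. Then the triple $(X_2,I,\pi)$ has the following property $\Phi$, whose parameters lie in $M$.

> $X_2\le^*Z$ for all $Z\in\mathcal U_M$; each $I(x)$ is a finite subset of $\mathcal N$; and $X_2$ forces that $\pi$ is a $\theta$-marker. Every $X\le X_2$ has an extension forcing that a.e. $v$ lies in $S_X^{\max x}(E)$ for some $E\in I(x)$, where $x$ is the block of $X$ with $\theta(x)=\pi(v)$.

To check the last clause, take the extension given by $(*)$. A.e., the cut $\max(k(v),\max x)$ is at most $h(\max x)$ and splits no block of $X$. So it belongs to $K_X(v)$ by (a).

*Step 5: threads.* Work in $M$. The abelian group $(\mathcal P(\mathbb N),\triangle)$ carries a translation invariant, finitely additive probability measure $\nu$ defined on all its subsets. For $H\subseteq\mathrm{FIN}\times\mathcal P(\mathbb N)$ let $H_x$ be its section at $x$. Choose an ultrafilter $\mathcal W_0$ that contains no $H$ with $\lim_{x\to\mathcal U_M}\nu(H_x)=0$. Define an ultrafilter $\mathcal W$ as follows.

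- If $\theta=\min$: $H\in\mathcal W$ if for $\mathcal W_0$-almost all $(x,a)$, for $\mathcal U_M$-almost all $y$, $(x\cup y,a)\in H$.
- If $\theta=\max$: $H\in\mathcal W$ if for $\mathcal U_M$-almost all $y$, for $\mathcal W_0$-almost all $(x,a)$, $(y\cup x,a)\in H$.

Both $\mathcal W_0$ and $\mathcal W$ project to $\mathcal U_M$.

Return to $\mathbf V[G]$. A *thread* is a block sequence $X$ together with a map $a\colon\theta[\mathrm{FU}(X)]\to\mathcal P(\mathbb N)\cap M$ such that, for each $H\in\mathcal W$, we have $(x,a(\theta x))\in H$ for all $x\in\mathrm{FU}(X)$ with $\min x$ large enough. It is *positive* if for some $\pi'$ the condition $X$ forces that $\pi'$ is a $\theta$-marker and $v\in a(\pi'(v))$ a.e. It is *negative* if the same holds with $\notin$. Restricting a thread to $X'\le X$ preserves its sign. Since markers agree a.e., no thread has both signs.

We claim that positive and negative threads do not both exist. The argument is the mutual genericity argument familiar from balanced forcing [LZ].

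Suppose both exist. Theorem 1(2) gives forcings $P^+,P^-\in M$ with names for a positive and a negative thread. For a condition $r$ in either forcing let
$$H^r=\{(x,a)\mid\text{some }r'\le r\text{ forces }x\in\mathrm{FU}(\dot X)\text{ and }\dot a(\theta x)=a\}\in M.$$
The thread given by a generic through $r$ has all its pairs in $H^r$. Hence the complement of $H^r$ is not in $\mathcal W$, and $H^r\in\mathcal W$.

So any $r^+\in P^+$ and $r^-\in P^-$ have extensions that put the same pair $(x,a)$ into both threads, with $\min x$ as large as we wish. Alternate such steps with meeting the countably many dense sets of $M$. This yields a positive and a negative thread with a common restriction, which is impossible.

*Step 6: parsing further.* We use Bogolyubov's lemma, see [TV]: if $B\subseteq\mathbb F_2^{\,n}$ has density at least $\varepsilon$, then $B+B+B+B$ contains a subspace of codimension at most $\varepsilon^{-2}$. A subspace of codimension $d$ projects onto some $n-d$ coordinates. So it contains a vector with at most $d$ zeros.

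Apply Theorem 1(2) to $\Phi$. We get a forcing $P\in M$ and a name $(\dot X,\dot I,\dot\pi)$ for a triple with property $\Phi$. We will build an $M$-generic sequence $r_0\ge r_1\ge\cdots$ in $P$, a block sequence $X=(x_j)_j\le X_2$, and sets $a^1_j,\dots,a^4_j\in M$. Put $a^l(\theta x_j)=a^l_j$. We want each $a^l$ to give a thread on every coarse $X'\le X$.

Let $H^0\supseteq H^1\supseteq\cdots$ be a base of $\mathcal W$. It suffices that $(x,a^l(\theta x))\in H^j$ whenever $x$ is a union of at least two of $x_j,x_{j+1},\dots$. We achieve this by two kinds of requirements.

(R1) The four pairs $(x_j,a^l_j)$ lie in a member of $\mathcal W_0$ that is known before stage $j$.

(R2) All finite unions of the blocks not yet chosen lie in a given member of $\mathcal U_M$.

For $\theta=\min$, (R1) says that $(x_j\cup y,a_j^l)\in H^j$ for almost all $y$, and (R2) makes all later unions such a $y$. For $\theta=\max$, (R2) says that each $y\in\mathrm{FU}(x_j,x_{j+1},\dots)$ has $\{(x,a)\mid(y\cup x,a)\in H^j\}\in\mathcal W_0$, and (R1) puts the later pairs into these sets. Any finitely many requirements (R2) are met by choosing the remaining blocks far enough out in $\mathrm{FU}(X_2)$.

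At stage $j$ we are given $r_j$ and the set $H\in\mathcal W_0$ from (R1). Choose $\varepsilon>0$ with $\nu(H_x)\ge\varepsilon$ for $\mathcal U_M$-almost all $x$, and let $d=\lceil\varepsilon^{-2}\rceil$. We make the following choices in $M$, for $\mathcal U_M$-almost all $x$.

- Choose $r(x)\le r_j$ forcing $x\in\mathrm{FU}(\dot X)$ and deciding $\dot I(x)=J(x)$. This is possible for almost all $x$ as in Step 5, because $\dot X\le^*Z$ for all $Z\in\mathcal U_M$.
- Let $Q=\{u(E)\mid E\in J(x)\}$. Recording which $q\in Q$ contain a given set is a homomorphism from $\mathcal P(\mathbb N)$ onto $\mathbb F_2^{Q}$. By invariance of $\nu$, the image of $H_x$ has density at least $\varepsilon$. Choose $a^1(x),\dots,a^4(x)\in H_x$ whose symmetric difference $b(x)$ belongs to all but at most $d$ members of $Q$.
- Choose $e_1(x),\dots,e_d(x)\in\mathcal N$ whose ultrafilters include these exceptions.

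For the other $x$ put $e_n(x)=0$. Since $d$ does not depend on $x$, we obtain finitely many terms $E_n=(0,(e_n(x))_x)$ in $M$, for $n=1,\dots,d$. By Lemma 11 there are $F_n\in\mathcal N$ with $u(F_n)=u(E_n)$ in $M$. Let $m_j$ be a cut of $Y_0$ with $F_1,\dots,F_d\in\mathcal N_{m_j}$. As a requirement (R2), ask that the blocks from $x_j$ on lie below the $Z$ of Lemma 10 for each pair $E_n,F_n$.

Only now do we choose $x_j\in\mathrm{FU}(X_2)$. We take it far enough out, among those $x$ for which the choices above were made, and with
$$\min x_j>h(m_j).\tag{2}$$
Put $a_j^l=a^l(x_j)$, $b_j=b(x_j)$ and $J_j=J(x_j)$. Let $r_{j+1}\le r(x_j)$ lie in the $j$-th dense subset of $P$ in $M$. By Lemmas 8 and 10, finitely many further requirements (R2) ensure that for each $E\in J_j$
$$S_X^{\max x_j}(E)\subseteq b_j\quad\text{or}\quad S_X^{\max x_j}(E)\subseteq S_X^{\max x_j}(e_n(x_j))\subseteq S_X^{m_j}(F_n)\ \text{ for some }n\le d.\tag{3}$$
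The last inclusion is obtained by prefixing $x_j$ to a run and passing from $E_n$ to $F_n$. This completes stage $j$.

Let $g$ be the resulting generic filter. Then $X\le\dot X[g]$ and $\dot I[g](x_j)=J_j$, and $X$ forces $\dot\pi[g]=\pi$ a.e. Let $j=j(v)$ be given by $\theta(x_j)=\pi(v)$. By $\Phi$ some $X'\le X$ forces that a.e. $v$ lies in $S_X^{\max x_j}(E)$ for some $E\in J_j$.

We may assume that $X'$ is coarse and decides, for each $l$, whether $v\in a^l_j$ a.e. By Step 5 the four decisions agree. Hence $X'$ forces $v\notin b_j$ a.e. By (3) it then forces $k(v)\le k_X(v)\le m_j$ a.e. By (2),
$$\pi(v)\ge\min x_j>h(m_j)\ge h(k(v))\qquad\text{a.e.}$$
This contradicts (1). ∎

## 5. Idempotent ultrafilters

To determine what is forced over $W$, we may take $\mathcal U$ generic over $\mathbf V[G]$. Then Section 3 applies in $\mathbf V[G][\mathcal U]$, which has the same reals as $W[\mathcal U]$. The proof of Theorem 4 shows that each ultrafilter $p\in W[\mathcal U]$ on $\mathbb N$ equals $u(E)$ for a regular term $E$.

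**Proof of Theorem 5.** (1) By Lemma 8 and diagonalization, choose $Y\in\mathcal U$ such that, for every cut $m$ of $Y$ and every partial run $t$ below $m$, the set $S^m_Y(E/t)$ lies in one residue class modulo $4^{m+1}$. Then $S_Y(E)\in p$ is covered by $3^{m+1}$ residue classes modulo $4^{m+1}$, for arbitrarily large $m$. So its upper Banach density is zero.

A member $A$ of a minimal idempotent $p$ contains a translate of every finite subset of $\{n\mid A-n\in p\}$. Since this set has bounded gaps, $A$ has positive upper Banach density. Hence there is no minimal idempotent.

(2) The image of $\mathcal U$ under $x\mapsto\sum_{n\in x}2^n$ is strongly summable.

Let $p=u(E)$ be any idempotent, with $E$ regular. Then $p=\lim_{n\to p}(n+p)$, and the ultrafilters $n+p$ are pairwise distinct. By Lemma 9(1), $n+p=u(E/t(n))$ for $p$-almost all $n$. Moreover, for each $Y\in\mathcal U$, the partial run $t(n)$ is in $Y$ for $p$-almost all $n$.

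Define the *rank* of a number to be 0. Define the rank of a term $F$ of type $i$ to be the least ordinal that exceeds the rank of $F/\rho_i(x)$ for almost all $x$. By diagonalization there is $Y\in\mathcal U$ such that, along partial runs of $E$ in $Y$, each entry that is not open lowers the rank and an open entry does not raise it.

Two runs that are derived from each other are equal, including their types. So by Lemma 10, two regular terms with the same ultrafilter have the same runs in some $Z\in\mathcal U$. Hence they have the same rank. Adding $n$ to all values of $E$ gives a regular term for $n+p$. Therefore $E/t(n)$ has the same rank as $E$.

For $n>0$ the partial run $t(n)$ is not empty. So $t(n)=([\gamma(n)])$ for $p$-almost all $n$. The map $\gamma$ is injective and $\gamma(p)=\mathcal U$. Thus $p=f(\mathcal U)$ for a function $f$ that is injective on a set in $\mathcal U$.

Repeat the argument with $E=(0,(f(x))_x)$. By Theorem 3(4), $\gamma(f(a))=a$ for almost all $a$. For these $a$, the maps $b\mapsto f(a)+f(b)$ and $b\mapsto f(a\cup b)$ are injective on a set in $\mathcal U$ and send $\mathcal U$ to the same ultrafilter. By Theorem 3(4) they agree for almost all $b$. Diagonalization gives $Y\in\mathcal U$ with
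$$f(a\cup b)=f(a)+f(b)\qquad\text{for }a<b\text{ in }\mathrm{FU}(Y).$$
The sets $f[\mathrm{FU}(Y')]=\mathrm{FS}(\{f(y)\mid y\in Y'\})$, for small $Y'\le Y$ in $\mathcal U$, form a base of $p$. So $p$ is strongly summable.

(3) Keep this $E$ and $f$, and let $q+p=p$. Let $Y\in\mathcal U$ be sufficiently small. For $q$-almost all $n$, the ultrafilter $n+p$ contains $S_Y(E)$. It is non-principal and differs from $p$. So by Lemma 9(1) it equals $u(E/[a])=f(a)+p$ for some $a\in\mathrm{FU}(Y)$, and hence $n=f(a)$. Thus $q$ contains all the sets $f[\mathrm{FU}(Y)]$, and $q=p$. ∎

Corollary 6 follows, since $W[\mathcal U]$ satisfies ZF+DC.

### Concluding remarks

In ZFC there are idempotents that are not strongly summable, while strongly summable ultrafilters need not exist [HS]. By Theorem 5(2), the first of these facts cannot be derived in ZF+DC from the existence of idempotents.

The ultrafilter proofs of Gowers' $\mathrm{FIN}_k$ theorem and of the Bergelson–Blass–Hindman theorem on located words use distinct idempotents $p,q$ with $q+p=p$. Reading words as digit expansions transfers such a pair to $\mathbb N$. By Theorem 5(3), these ultrafilters cannot be obtained from $(\mathcal U_{\rm ss})$ either.

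We do not know whether their existence in turn implies $(\mathcal U_{\rm min})$, or whether the inaccessible cardinal can be removed from Corollary 6.
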